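# A solution of Läuchli's problem: iterated power sets need not absorb a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1961 Läuchli proved in ZF that $2^{2^{\mathfrak a}}+2^{2^{\mathfrak a}}=2^{2^{\mathfrak a}}$ for every infinite cardinal $\mathfrak a$, and asked whether $2^{2^{\mathfrak a}}\cdot 2^{2^{\mathfrak a}}=2^{2^{\mathfrak a}}$ is also provable. We show that it is not. In fact, it is consistent with ZF that there is an infinite set $A$ such that, for every $n$, there is no surjection from $\mathcal P^n(A)$ onto $\mathcal P^n(A\sqcup\{*\})$. We also answer a question of Shen, by showing that the Hu–Shen hierarchy of finitary partitions can remain strict after every finite number of power sets.

## 1. Introduction

For cardinals, $\mathfrak a\le\mathfrak b$ refers to injections, and $\mathfrak a\le^*\mathfrak b$ means that a subset of a set of size $\mathfrak b$ can be mapped onto a set of size $\mathfrak a$. In ZF,
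$$\mathfrak a\le\mathfrak b\ \Longrightarrow\ \mathfrak a\le^*\mathfrak b\ \Longrightarrow\ 2^{\mathfrak a}\le 2^{\mathfrak b}.$$
Put $\beth_0(\mathfrak a)=\mathfrak a$ and $\beth_{n+1}(\mathfrak a)=2^{\beth_n(\mathfrak a)}$. For a set of size $\mathfrak a$, let

- $\operatorname{fin}(\mathfrak a)$ be the number of its finite subsets;
- $\mathscr O_m(\mathfrak a)$ be the number of $m$-tuples of pairwise disjoint finite subsets;
- $\mathscr B_m(\mathfrak a)$ be the number of its partitions into finite blocks, exactly $m$ of which are not singletons.

### Previous results

Without choice, an infinite cardinal can satisfy $\mathfrak a<\mathfrak a+1$ and $2^{\mathfrak a}<2^{\mathfrak a+1}$. Läuchli [5] discovered that a second power set restores some of the usual arithmetic. He proved in ZF that $(2^{\operatorname{fin}(\mathfrak a)})^{\aleph_0}=2^{\operatorname{fin}(\mathfrak a)}$ for all infinite $\mathfrak a$, and deduced that $2^{2^{\mathfrak a}}+2^{2^{\mathfrak a}}=2^{2^{\mathfrak a}}$. He asked whether ZF proves, for all infinite $\mathfrak a$,
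$$2^{2^{\mathfrak a}}\cdot2^{2^{\mathfrak a}}=2^{2^{\mathfrak a}},\qquad\text{equivalently}\qquad 2^{2^{\mathfrak a+1}}=2^{2^{\mathfrak a}}.\tag{L}$$
The problem is recorded in [1, p. 132] and is one of the two open questions that close [7]. To our knowledge it has remained open.

Läuchli's positive results were extended by Shen [7], by Sonpanow and Vejjajiva [8], and by Hu and Shen [3]. Hu and Shen proved in ZF that
$$(2^{\mathscr O_m(\mathfrak a)})^{\aleph_0}=2^{\mathscr O_m(\mathfrak a)}=2^{\mathscr B_m(\mathfrak a)}\qquad(\mathfrak a\text{ infinite},\ m\ge1)\tag{1}$$
(see [3, Fact 2.3 and Theorem 3.5]). Refining a result of [7], they also proved the consistency of
$$2^{\mathscr B_1(\mathfrak a)}<2^{\mathscr B_2(\mathfrak a)}<\dots<2^{\operatorname{fin}(\operatorname{fin}(\mathfrak a))}.$$
These separations concern a single power set. The other open question of [7] asks whether a second power set collapses them: does ZF prove $2^{2^{\operatorname{fin}(\mathfrak a)}}=2^{2^{\operatorname{fin}(\operatorname{fin}(\mathfrak a))}}$ for all infinite $\mathfrak a$?

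### New results

We answer both questions negatively, and show that no finite number of further power sets helps. Throughout, we assume that ZF is consistent.

**Theorem A.** *It is consistent with ZF that there is an infinite cardinal $\mathfrak a$ such that, for all integers $n\ge0$ and $q,k\ge2$,*
$$\beth_n\big((k+1)^{q^{\mathfrak a}}\big)\not\le^*\beth_n\big(k^{q^{\mathfrak a}}\big).\tag{2}$$
*For this cardinal, $\beth_n(\mathfrak a+1)\not\le^*\beth_n(\mathfrak a)$ for every $n$. In particular (L) fails, and indeed*
$$2^{2^{\mathfrak a}}<3^{2^{\mathfrak a}}<4^{2^{\mathfrak a}}=2^{2^{\mathfrak a}}\cdot 2^{2^{\mathfrak a}}.$$

Läuchli's theorem implies $\beth_n(\mathfrak a)^2=\beth_n(\mathfrak a)$ for infinite $\mathfrak a$ and $n\geq 3$. By Theorem A, the bound $3$ is optimal. The theorem also decides every comparison in the following family.

**Corollary B.** *Let $n,n',j,j'\ge0$ and $m,m'\ge1$ be integers. ZF proves*
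$$\beth_n(m\mathfrak a+j)\le\beth_{n'}(m'\mathfrak a+j')\quad\text{for all infinite }\mathfrak a$$
*if and only if $(n,m,j)\le(n',m',j')$ lexicographically. The same holds with $\le^*$ in place of $\le$.*

**Theorem C.** *It is consistent with ZF that there is an infinite cardinal $\mathfrak a$ such that, for every $n\ge1$,*
$$\beth_n(\operatorname{fin}(\mathfrak a))=\beth_n(\mathscr B_1(\mathfrak a))<\beth_n(\mathscr B_2(\mathfrak a))<\dots<\beth_n(\operatorname{fin}(\operatorname{fin}(\mathfrak a))),$$
*and none of the strict inequalities can be reversed by $\le^*$.*

### The idea

We arrange that a finite counting argument applies to an infinite set. In our permutation model, $\mathcal P(A)$ modulo finite sets is atomless, and its classes carry generic finite tables of data. These tables define functions $\mathcal P(A)\to3$.

For any finite set of parameters, there is a finite block of classes whose tables are invisible from every subset of $A$ outside the block. The subsets inside the block have only finitely many types, say $L$. The tables on the block can be filled in $3^L$ ways, but a function $\mathcal P(A)\to2$ depending on those parameters can record only $2^L$ possibilities. Sections 3 and 4 make this precise, and already solve Läuchli's problem.

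Section 5 proves a general theorem that lifts an obstruction of this kind through all finite iterates of the power set.

## 2. Permutation models and parity systems

We work in ZFA + AC with a countably infinite set $A$ of atoms. Permutations of $A$ act on all sets in the usual way. All index sets are pure sets.

Let $G$ be a group of permutations of $A$. A *base* on $G$ is a nonempty family $\mathcal U$ of subgroups such that each of the following contains a member of $\mathcal U$: the intersection of two members, any conjugate of a member, and the stabilizer of any atom. An object is *symmetric* if some member of $\mathcal U$ fixes it. The hereditarily symmetric objects form a transitive model of ZFA, the *permutation model* of $(G,\mathcal U)$; see [4, Chapter 4].

We use the Jech–Sochor theorem [4, Theorem 6.1]. Given a permutation model and an ordinal $\gamma$, it provides a model of ZF containing a set $\tilde A$ such that the first $\gamma$ levels of the cumulative hierarchy over $\tilde A$ are $\in$-isomorphic to those over $A$ in the permutation model. The conclusions of Theorems A and C, including their quantifiers over integers, concern only the first $\omega+\omega$ levels. It therefore suffices to obtain them in permutation models.

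Let $I$ be countably infinite. We regard $2^I$ as a group under addition modulo $2$, and write $e_i$ for the indicator function of $\{i\}$.

**Definition 2.1.** A *parity system* consists of a group $G$ of permutations of $A$, a base $\mathcal U$ on $G$, and a surjective homomorphism $\chi:G\to2^I$, such that for each $U\in\mathcal U$ there is a finite set $J(U)\subseteq I$ with
$$\chi[U]=\{v\in2^I: v\text{ vanishes on }J(U)\}.\tag{P}$$
Let $\mathcal M_0$ be its permutation model, and let $x\in\mathcal M_0$ and $i\in I$.

- $x$ *detects* $i$ if $\chi(\pi)(i)=0$ for every $\pi\in G$ that fixes $x$.
- $x$ *ignores* $i$ if, for every $U\in\mathcal U$ with $i\notin J(U)$, some $\rho\in U$ fixes $x$ and has $\chi(\rho)=e_i$.

## 3. A generically labelled algebra of sets

Fix a countable Boolean algebra $\mathbb B$ of subsets of $A$ that contains all finite sets, and in which every infinite member is the union of two disjoint infinite members. For example, identify $A$ with $\mathbb Q$ and take the algebra generated by the intervals with rational endpoints. The word *almost* will mean "with finitely many exceptions".

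Partition $I$ into infinite sets $I_{q,k}$, for integers $q,k\ge2$. For $i\in I_{q,k}$ write $q_i=q$ and $k_i=k$.

### Germs and frames

For $q\ge2$, let $\mathrm{Col}_q$ be the set of *colourings* $Y:A\to q$ whose fibres belong to $\mathbb B$. Call $Y$ *full* if all $q$ fibres are infinite. For full $Y$, its *germ* $[Y]$ is the set of members of $\mathrm{Col}_q$ almost equal to $Y$. We call it a $q$-germ. Only full colourings have germs.

A *frame* is a finite subalgebra $F\subseteq\mathbb B$ whose minimal nonempty members, called *cells*, are singletons or infinite. Put $E(F)=\{a:\{a\}\in F\}$.

A germ is a *germ of $F$* if it has a representative constant on every cell of $F$. Equivalently, its representatives are almost constant on every infinite cell. A frame has finitely many germs, and adjoining finitely many singletons does not change them.

An *isomorphism of frames* $\theta:F\to F'$ is a Boolean isomorphism that takes singleton cells to singleton cells and infinite cells to infinite cells. It induces a bijection $E(F)\to E(F')$ and a bijection between the germs of $F$ and those of $F'$. We denote these by $\theta$ too.

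For frames $F_0\subseteq F_1$, a germ of $F_1$ is *new* if it is not a germ of $F_0$.

**Lemma 3.1.** *Let $F_0\subseteq F_1$ be frames, let $\theta$ be an isomorphism of $F_0$ onto a frame, and let $\Delta$ be a finite set of germs. Then $\theta$ extends to an isomorphism $\theta'$ of $F_1$ onto a frame that sends no new germ into $\Delta$.*

*Proof.* Choose a frame $H\supseteq\theta[F_0]$ such that every member of $\Delta$ is a germ of $H$.

Suppose an infinite cell $X$ of $F_0$ splits in $F_1$ into $u$ singletons and $s\ge1$ infinite cells. Choose $u$ points of $\theta X$ as the images of the singletons. Partition the rest of $\theta X$ into $s$ members of $\mathbb B$, each having infinite intersection with every infinite cell of $H$ inside $\theta X$. This is possible by the splitting property of $\mathbb B$. Use these sets as the images of the $s$ infinite cells. Doing this for every $X$ defines $\theta'$.

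A new germ $c$ gives different colours to two infinite cells of $F_1$ inside some $X$. The representatives of $\theta'c$ are then not almost constant on any infinite cell of $H$ inside $\theta X$. So $\theta'c$ is not a germ of $H$. ∎

### Labellings

A *label* for a $q$-germ is a quadruple $(i,t,\bar a,p)$, where

- the *index* $i\in I$ satisfies $q_i=q$;
- the *tag* $t$ is a natural number;
- $\bar a=(a_0,\dots,a_{N-1})$ is a possibly empty tuple of distinct atoms;
- the *table* $p$ is a function from $\{0,\dots,q-1\}^N$ to $\{0,\dots,k_i\}$.

The triple $(i,t,\bar a)$ is the *stem* of the label. Permutations of $A$ act on a label through $\bar a$. So does an isomorphism defined on a frame $F$, provided $\bar a$ lies in $E(F)$.

A *labelling* assigns a label to every germ. A permutation $\pi$ with $\pi\mathbb B=\mathbb B$ acts on labellings by $(\pi\mu)(\pi c)=\pi(\mu(c))$.

A *request* consists of $F_0,F_1,\theta,\Delta$ as in Lemma 3.1, together with a label $\ell(c)$ for every new germ $c$, whose tuple lies in $E(F_1)$. A labelling $\mu$ is *rich* if, for every request, $\theta$ extends to an isomorphism $\theta'$ of $F_1$ onto a frame such that
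$$\theta'c\notin\Delta\quad\text{and}\quad\mu(\theta'c)=\theta'(\ell(c))\qquad\text{for every new germ }c.$$

Two labellings are *variants* of each other if they give every germ the same stem and, for each $i$, they differ at only finitely many germs of index $i$. This is an equivalence relation, and it is preserved by all permutations that preserve $\mathbb B$.

**Lemma 3.2.** *There is a rich labelling. Every variant of a rich labelling is rich.*

*Proof.* There are countably many requests and countably many germs. We build the labelling in $\omega$ finite stages. At stage $n$, take the $n$th request and enlarge its set $\Delta$ by all germs labelled so far. Obtain $\theta'$ from Lemma 3.1, and give $\theta'c$ the label $\theta'(\ell(c))$ for each new germ $c$. Then label the $n$th germ arbitrarily if it is still unlabelled. The result is rich.

Now let $\mu$ be a variant of a rich labelling $\lambda$. The labels in a given request involve finitely many indices. Enlarge $\Delta$ by the finitely many germs with these indices at which $\mu$ and $\lambda$ differ. A solution of the enlarged request for $\lambda$ solves the original request for $\mu$. ∎

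Fix a rich labelling $\lambda$, and let $\Lambda$ be the set of its variants. The stem and index of a germ will always be those given by $\lambda$, or equivalently by any member of $\Lambda$.

For the empty tuple, let $p_u$ denote the table whose only value is $u$. Applying richness with $F_0=\{\varnothing,A\}$, which has no germs, gives:
$$\text{for all }i\in I\text{ and }u\le k_i,\text{ infinitely many germs have }\lambda\text{-label }(i,0,\varnothing,p_u).\tag{3}$$

A frame $F$ is *closed* if the tuple in the stem of every germ of $F$ lies in $E(F)$. Every finite subalgebra of $\mathbb B$ becomes a closed frame after adjoining finitely many singletons. Indeed, first split its finite cells into points, and then adjoin the points in the stems of its germs. The second step creates no further germs.

**Lemma 3.3.** *Let $\mu,\nu\in\Lambda$. Let $\theta:F\to F'$ be an isomorphism of closed frames with $\nu(\theta c)=\theta(\mu(c))$ for every germ $c$ of $F$. Then there is a permutation $\pi$ of $A$ such that $\pi\mathbb B=\mathbb B$, $\pi\mu=\nu$, and $\pi Z=\theta Z$ for all $Z\in F$.*

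*Proof.* This is the usual back-and-forth argument of Fraïssé theory. Given $Z\in\mathbb B$, choose a closed frame $F_1\supseteq F\cup\{Z\}$. Apply the richness of $\nu$, with $\ell(c)=\mu(c)$ for the new germs. This extends $\theta$ to an isomorphism on $F_1$ that still carries $\mu$ to $\nu$. Its range is therefore closed. Symmetrically, the richness of $\mu$ lets us put any member of $\mathbb B$ into the range.

Alternating these steps produces a Boolean automorphism $\Theta$ of $\mathbb B$. Define $\pi$ by $\Theta\{a\}=\{\pi a\}$. Since $\Theta$ preserves inclusion, $\Theta Z=\pi Z$ for all $Z\in\mathbb B$. Every germ is treated at some stage, so $\pi\mu=\nu$. ∎

We say that a permutation *fixes $F$* if it fixes each member of $F$ as a set.

## 4. The counting argument

### The parity system

Let $\widehat G$ be the group of permutations $\pi$ of $A$ with $\pi\mathbb B=\mathbb B$ and $\pi\Lambda=\Lambda$. The second condition is equivalent to $\pi\lambda\in\Lambda$. All permutations supplied by Lemma 3.3 belong to $\widehat G$.

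Let $Q=\mathbb Z[\frac12]/\mathbb Z$. We use two properties of this group.

- **(Q1)** Distinct finite subsets of $\{2^{-1},2^{-2},\dots\}$ have distinct sums in $Q$.
- **(Q2)** Every nonzero element of $Q$ has a positive integer multiple equal to $\frac12$.

There are countably many pairs $(t,p)$ consisting of a tag and a table. Assign them distinct weights $\operatorname{wt}(t,p)\in\{2^{-1},2^{-2},\dots\}$. The weight of a label $(i,t,\bar a,p)$ is $\operatorname{wt}(t,p)$. For $\mu,\nu\in\Lambda$ put
$$\delta_i(\mu,\nu)=\sum_{c\text{ of index }i}\big(\operatorname{wt}\mu(c)-\operatorname{wt}\nu(c)\big)\in Q.$$
Only finitely many terms are nonzero. We have $\delta_i(\mu,\nu)+\delta_i(\nu,\xi)=\delta_i(\mu,\xi)$, and $\delta_i(\pi\mu,\pi\nu)=\delta_i(\mu,\nu)$ for $\pi\in\widehat G$. Hence
$$\psi_i(\pi)=\delta_i(\pi\lambda,\lambda)$$
defines a homomorphism $\psi_i:\widehat G\to Q$. Let
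$$G=\{\pi\in\widehat G:\psi_i(\pi)\in\{0,\tfrac12\}\text{ for all }i\in I\}.$$
Define the homomorphism $\chi:G\to2^I$ by letting $\chi(\pi)(i)=1$ exactly when $\psi_i(\pi)=\frac12$.

For $J\subseteq I$, write $\mu|J$ for the restriction of $\mu$ to the germs with index in $J$. For a closed frame $F$ and a finite $J\subseteq I$, let
$$U(F,J)=\{\pi\in G:\pi\text{ fixes }F\text{ and }\pi(\lambda|J)=\lambda|J\}.$$
Let $\mathcal U$ be the family of these groups.

**Lemma 4.1.** *$(G,\mathcal U,\chi)$ is a parity system, with $J(U(F,J))=J$.*

*Proof.* The conditions on intersections and on stabilizers of atoms hold because every finite subset of $\mathbb B$ lies in a closed frame.

For conjugates, let $\pi\in G$ and $\mu=\pi\lambda$. The group $\pi U(F,J)\pi^{-1}$ consists of the members of $G$ that fix $\pi F$ and preserve $\mu|J$. The restrictions $\mu|J$ and $\lambda|J$ differ at finitely many germs. Choose a closed frame $F'\supseteq\pi F$ having all of these as germs. A member of $U(F',J)$ fixes these germs and their tuples, and preserves $\lambda|J$. So it preserves $\mu|J$. Thus $U(F',J)\subseteq\pi U(F,J)\pi^{-1}$.

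Clearly $\chi(\pi)$ vanishes on $J$ for $\pi\in U(F,J)$. Conversely, let $v\in2^I$ vanish on $J$. By (Q2), choose $M\geq1$ with
$$M\big(\operatorname{wt}(0,p_1)-\operatorname{wt}(0,p_0)\big)=\tfrac12.$$
For each $i$ with $v(i)=1$, use (3) to choose $M$ germs with label $(i,0,\varnothing,p_0)$ that are not germs of $F$, and change their tables to $p_1$. This gives $\mu\in\Lambda$ agreeing with $\lambda$ on the germs of $F$. By Lemma 3.3, some $\pi\in\widehat G$ fixes $F$ and has $\pi\lambda=\mu$. Then $\pi\in U(F,J)$ and $\chi(\pi)=v$.

This proves (P). The case $J=\varnothing$ shows that $\chi$ is surjective. ∎

Let $\mathcal M_0$ be the permutation model of this system.

**Lemma 4.2.** *The subsets of $A$ in $\mathcal M_0$ are exactly the members of $\mathbb B$. Every member of $A$, and every member of $\mathrm{Col}_q\times\omega$, ignores every $i\in I$.*

*Proof.* Members of $\mathbb B$ are clearly symmetric. Conversely, suppose $U(F,J)$ fixes $Z\subseteq A$, and let $a,b$ lie in the same infinite cell of $F$. The frames obtained by adjoining $\{a\}$ and $\{b\}$, respectively, to $F$ are closed and have the same germs as $F$. The isomorphism between them that is the identity on $F$ and sends $\{a\}$ to $\{b\}$ preserves $\lambda$. By Lemma 3.3 it is induced by some $\pi$ with $\pi\lambda=\lambda$. Then $\pi\in U(F,J)$, so $a\in Z$ if and only if $b\in Z$. Hence $Z\in F$.

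Each $x$ in the second assertion is fixed by some $U(F,\varnothing)$. Given $U(F',J)$ and $i\notin J$, choose a closed frame $F''\supseteq F\cup F'$. By (P), some $\rho\in U(F'',J)$ has $\chi(\rho)=e_i$. This $\rho$ lies in $U(F',J)$ and fixes $x$. ∎

In particular, $\mathrm{Col}_q$ is the set $q^A$ of $\mathcal M_0$.

### Functions with $k+1$ values can detect an index

For $i\in I_{q,k}$ and $\mu\in\Lambda$, define $d_i^\mu:\mathrm{Col}_q\to k+1$ by
$$d_i^\mu(Y)=\begin{cases}p\big(Y(a_0),\dots,Y(a_{N-1})\big)&\text{if $Y$ is full and }\mu([Y])=(i,t,\bar a,p)\text{ for some }t,\bar a,p,\\0&\text{otherwise.}\end{cases}$$
Then $\pi d_i^\mu=d_i^{\pi\mu}$ for $\pi\in\widehat G$. Put $d_i=d_i^\lambda$.

**Lemma 4.3.** *The function $d_i$ belongs to $\mathcal M_0$ and detects $i$. The functions $d_i$, for $i\in I_{q,k}$, lie in distinct $G$-orbits.*

*Proof.* Every $U(F,\{i\})$ fixes $d_i$, so $d_i\in\mathcal M_0$.

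A germ has representatives with any prescribed values on a given finite set. Hence $d_i^\mu$ determines the table of $\mu$ at every germ of index $i$. So $\pi d_i=d_i$ implies $(\pi\lambda)|\{i\}=\lambda|\{i\}$, and then $\psi_i(\pi)=0$.

Finally, $d_j$ is not identically zero, by (3), and $\pi d_i$ can be nonzero only at colourings whose germ has index $i$. So $\pi d_i=d_j$ implies $i=j$. ∎

### Functions with $k$ values cannot

The next lemma is the heart of the proof.

**Lemma 4.4.** *Every function $g:\mathrm{Col}_q\to k$ in $\mathcal M_0$ ignores every $i\in I_{q,k}$.*

*Proof.* Let $U(F,J)$ be given, with $i\notin J$. After enlarging $F$, we may assume that $U(F,J')$ fixes $g$ for some finite $J'$. The set $J'$ may contain $i$. We use only the consequence that $g$ is fixed by every member of $\widehat G$ that fixes $F$ and preserves $\lambda$.

Suppose $\mu\in\Lambda$ agrees with $\lambda$ on the germs of $F$. By Lemma 3.3, choose $\pi_\mu\in\widehat G$ fixing $F$ with $\pi_\mu\lambda=\mu$, and put
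$$g_\mu=\pi_\mu g.$$
By the preceding paragraph, $g_\mu$ does not depend on the choice of $\pi_\mu$. Consequently, $g_\mu$ is fixed by every member of $\widehat G$ that fixes $F$ and preserves $\mu$.

*The block.* Let $X_1,\dots,X_r$ be the infinite cells of $F$, and let $\bar a$ enumerate $E(F)$, with length $N$. Split each $X_j$ into $q$ infinite members $X_{j,0},\dots,X_{j,q-1}$ of $\mathbb B$. This gives a frame $F^+$ with $E(F^+)=E(F)$.

Let $\Sigma$ be the set of $q$-germs of $F^+$ that, for each $j$, give the $q$ pieces of $X_j$ distinct colours. It has $s=(q!)^r$ members, none of which is a germ of $F$.

Apply richness to $F\subseteq F^+$ and the identity map of $F$. Request the stems $(i,t,\bar a)$, $t<s$, for the members of $\Sigma$, and labels with empty tuples for the other new germs. Replacing $F^+$ by its image, we may assume that $F^+$ is closed and that
$$\Sigma=\{c_0,\dots,c_{s-1}\},\qquad c_t\text{ has stem }(i,t,\bar a).$$
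Let $\Lambda^*$ be the set of variants that agree with $\lambda$ outside $\Sigma$. Each of the $s$ tables has $q^N$ entries, so
$$|\Lambda^*|=(k+1)^{sq^N}.\tag{4}$$

**Claim 1.** *If $\mu\in\Lambda^*$ and $Y\in\mathrm{Col}_q$ does not represent a member of $\Sigma$, then $g_\mu(Y)=g(Y)$.*

Let $F_Y$ be a closed frame generated by $F$, the fibres of $Y$, and finitely many singletons. Up to finite differences, its infinite cells are the infinite sets among the $X_j\cap Y^{-1}(u)$.

Suppose some $c\in\Sigma$ were a germ of $F_Y$. For each $j$, a representative of $c$ would be almost constant on each of the $q$ sets $X_j\cap Y^{-1}(u)$, $u<q$. It also takes each of the $q$ colours infinitely often on $X_j$. So these $q$ sets would be almost equal to $X_{j,0},\dots,X_{j,q-1}$ in some order. Then $Y$ would represent a member of $\Sigma$, contrary to assumption.

Thus $\mu$ and $\lambda$ agree on the germs of $F_Y$. By Lemma 3.3 we may choose $\pi_\mu$ to fix $F_Y$, and hence $Y$. The claim follows.

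**Claim 2.** *If $\mu\in\Lambda^*$, and $Y,Y'$ represent the same member of $\Sigma$ and agree on $E(F)$, then $g_\mu(Y)=g_\mu(Y')$.*

The algebra generated by $F$ and the fibres of $Y$ is a frame. Its cells are the singleton cells of $F$ and the infinite sets $X_j\cap Y^{-1}(u)$. It has the same germs and singleton cells as $F^+$, so it is closed. The same holds for $Y'$.

Consider the isomorphism between these two frames that fixes each singleton cell and sends $X_j\cap Y^{-1}(u)$ to $X_j\cap (Y')^{-1}(u)$. It is the identity on $F$. It fixes every germ, because corresponding cells are almost equal. It therefore preserves $\mu$. By Lemma 3.3 it is induced by some $\sigma\in\widehat G$ with $\sigma\mu=\mu$. Then $\sigma Y=Y'$ and $\sigma g_\mu=g_\mu$, which proves the claim.

*Counting.* By the two claims, the function $g_\mu$, for $\mu\in\Lambda^*$, is determined by $sq^N$ values: one for each member of $\Sigma$ and each colouring of $E(F)$. So there are at most $k^{sq^N}$ such functions. By (4), there are distinct $\mu,\nu\in\Lambda^*$ with $g_\mu=g_\nu$.

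Put $\pi=\pi_\nu^{-1}\pi_\mu$. It fixes $g$ and $F$. It preserves $\lambda|(I\setminus\{i\})$, because $\pi_\mu$ and $\pi_\nu$ do. Moreover,
$$\psi_i(\pi)=\delta_i(\mu,\nu)=\sum_{t<s}\operatorname{wt}\mu(c_t)-\sum_{t<s}\operatorname{wt}\nu(c_t).$$
The germs $c_t$ have distinct tags, so neither sum repeats a weight. Since $\mu\ne\nu$, the two sets of weights are different. By (Q1), $\psi_i(\pi)\ne0$.

By (Q2), some power $\rho$ of $\pi$ has $\psi_i(\rho)=\frac12$. Also $\psi_j(\rho)=0$ for $j\ne i$. Thus $\rho\in U(F,J)$, $\chi(\rho)=e_i$, and $\rho g=g$. ∎

**Läuchli's problem.** We can already see that $(k+1)^{q^{|A|}}\not\le^*k^{q^{|A|}}$ in $\mathcal M_0$. Suppose $\Phi\in\mathcal M_0$ maps a subset of $k^{\mathrm{Col}_q}$ onto $(k+1)^{\mathrm{Col}_q}$, and let $U\in\mathcal U$ fix $\Phi$. Choose $i\in I_{q,k}\setminus J(U)$ and $g$ with $\Phi(g)=d_i$. By Lemma 4.4, some $\rho\in U$ fixes $g$ and has $\chi(\rho)=e_i$. Then $\rho$ fixes $d_i$, contradicting Lemma 4.3. The case $q=k=2$ refutes (L).

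## 5. Lifting through all finite power sets

In this section the parity system is arbitrary. The proof uses a hierarchy of invariants of increasing set-theoretic rank, in the spirit of Monro [6] and Hjorth–Kechris–Louveau [2]. No result of those papers is needed.

**Theorem 5.1.** *Let $(G,\mathcal U,\chi)$ be a parity system with model $\mathcal M_0$, and let $I$ be partitioned into infinite sets $I_\alpha$. There is a permutation model $\mathcal M\supseteq\mathcal M_0$, with the same atoms, that has the following properties.*

*(a) If every element of a set $Z\in\mathcal M$ belongs to $\mathcal M_0$ and ignores every $i\in I$, then $Z\in\mathcal M_0$.*

*(b) Let $C,D\in\mathcal M_0$ be sets, with $D$ invariant under $G$. Suppose that, for some $\alpha$,*

- *every element of $C$ ignores every $i\in I_\alpha$;*
- *there are $d_i\in D$, for $i\in I_\alpha$, in distinct $G$-orbits, such that $d_i$ detects $i$.*

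*Then $\mathcal M$ satisfies $|\mathcal P^n(D)|\not\le^*|\mathcal P^n(C)|$ for every $n\geq 0$.*

*Proof.* **The model.** For each $\alpha$ and each $n\ge1$, take countably infinitely many disjoint copies of the tree $\omega^{\le n}$ of sequences of length at most $n$. Identify the set of all leaves of the trees belonging to $\alpha$ with $I_\alpha$. We obtain a forest whose set of leaves is $I$.

Leaves have height $0$. A node $\tau$ of height $h+1$ has children $\tau_0,\tau_1,\dots$ of height $h$. The *cone* of a node consists of that node and all its descendants. For a set $S$ of nodes, let $S^+$ consist of the members of $S$ and their children.

Call a function $v$ from the nodes to $\mathbb Z/2$ *coherent* if, for every non-leaf $\tau$,
$$v(\tau_j)=v(\tau)\quad\text{for almost all }j.$$
Coherent functions are closed under pointwise sums and products. They are determined by their restrictions to $I$. The indicator $1_K$ of a finite union $K$ of cones is coherent.

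Let $\Gamma$ be the subgroup of those $\pi\in G$ for which $\chi(\pi)$ extends to a coherent function, denoted $v_\pi$. For $U\in\mathcal U$ and a finite set $S$ of nodes, put
$$\Gamma(U,S)=\{\pi\in\Gamma\cap U:v_\pi\text{ vanishes on }S^+\}.$$
The map $\pi\mapsto v_\pi$ is a homomorphism into an abelian group, so these subgroups form a base on $\Gamma$. Let $\mathcal M$ be the resulting permutation model. It contains $\mathcal M_0$. Call $(U,S)$ a *support* of $x$ if $\Gamma(U,S)$ fixes $x$. Power sets below are computed in $\mathcal M$.

**Step 1.** *Suppose $w\in2^I$ vanishes on $J(U)$, and $x\in\mathcal M_0$ ignores every $i$ with $w(i)=1$. Then some $\rho\in U$ fixes $x$ and has $\chi(\rho)=w$.*

Choose $U'\subseteq U$ in $\mathcal U$ fixing $x$. By (P), some $\rho'\in U'$ has $\chi(\rho')$ equal to $w$ outside $J(U')$ and to $0$ on $J(U')$. For each of the finitely many $i\in J(U')$ with $w(i)=1$, we have $i\notin J(U)$. So some $\rho_i\in U$ fixes $x$ and has $\chi(\rho_i)=e_i$. Take the product of $\rho'$ and these $\rho_i$.

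**Proof of (a).** Let $(U,S)$ support $Z$, and let $\pi\in U$ and $x\in Z$. By Step 1, some $\rho\in U$ fixes $x$ and has $\chi(\rho)=\chi(\pi)$. Then $\pi\rho^{-1}\in U\cap\ker\chi\subseteq\Gamma(U,S)$, so $\pi x=\pi\rho^{-1}x\in Z$. Thus the group $U$ fixes $Z$, and $Z\in\mathcal M_0$.

Now assume the hypotheses of (b). For Steps 2–4, fix one tree $T$ belonging to $\alpha$, with root of height $n\ge1$. Call $x\in\mathcal M$ *$h$-low* if it has a support $(U,S)$ such that every node of $S\cap T$ has height at most $h$.

**Step 2.** *Every $Z\subseteq C$ in $\mathcal M$ is $0$-low.*

Let $(U,S)$ support $Z$. We show that $(U,S\setminus T)$ also supports $Z$. Let $\pi\in\Gamma(U,S\setminus T)$ and $x\in Z$. The function $v_\pi1_T$ is coherent and vanishes on $J(U)$, and $x$ ignores all leaves of $T$. By Step 1, some $\rho\in\Gamma\cap U$ fixes $x$ and has $v_\rho=v_\pi1_T$.

The function $v_{\pi\rho^{-1}}$ vanishes on $T$ and agrees with $v_\pi$ elsewhere. So $\pi\rho^{-1}\in\Gamma(U,S)$, and $\pi x=\pi\rho^{-1}x\in Z$.

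**Step 3.** *If all elements of a set $Z\in\mathcal M$ are $h$-low, then $Z$ is $(h+1)$-low.*

Let $(U,S)$ support $Z$. Obtain $S'$ from $S$ by deleting the nodes of $T$ of height greater than $h+1$. We show that $(U,S')$ supports $Z$.

Let $\pi\in\Gamma(U,S')$ and $x\in Z$. Choose a support $(U',R)$ witnessing that $x$ is $h$-low. We may assume that $U'\subseteq U$ and then, since leaves have height $0$, that $J(U')\subseteq R$. Let $K$ be the union of the cones of the nodes in $R\cap T$, and put
$$w=v_\pi\cdot1_{T\setminus K}.$$
This function is coherent. It vanishes on $R^+$, and in particular on $J(U')$. By (P) there is $\rho\in\Gamma\cap U'$ with $v_\rho=w$. Then $\rho\in\Gamma(U',R)$, so $\rho x=x$.

Put $\sigma=\pi\rho^{-1}\in\Gamma\cap U$. The function $v_\sigma$ vanishes wherever $v_\pi$ does, and hence on $(S')^+$. It also vanishes on $T\setminus K$, which contains every node of $T$ of height greater than $h$, and hence contains $(S\setminus S')^+$. Thus $\sigma\in\Gamma(U,S)$, and $\pi x=\sigma x\in Z$.

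By Steps 2 and 3,
$$\text{every element of }\mathcal P^n(C)\text{ is }(n-1)\text{-low}.\tag{5}$$

**Step 4.** *Some element of $\mathcal P^n(D)$ is not $(n-1)$-low.*

By induction on $h$, we define nonempty sets $W_\tau^\varepsilon\subseteq\mathcal P^h(D)$, for $\tau\in T$ of height $h$ and $\varepsilon\in\mathbb Z/2$. For each $h$ these sets will be pairwise disjoint, and they will satisfy
$$\pi W_\tau^\varepsilon=W_\tau^{\varepsilon+v_\pi(\tau)}\qquad(\pi\in\Gamma).\tag{6}$$

For a leaf $i$, put
$$W_i^\varepsilon=\{\pi d_i:\pi\in G,\ \chi(\pi)(i)=\varepsilon\}.$$
These sets are nonempty because $\chi$ is surjective. They are pairwise disjoint because $d_i$ detects $i$ and the $d_i$ lie in distinct orbits. They clearly satisfy (6).

For $\tau$ of height $h+1$ and $\eta:\omega\to\mathbb Z/2$, put
$$y_{\tau,\eta}=\bigcup_{j\in\omega}W_{\tau_j}^{\eta(j)}.$$
By the induction hypothesis, the map $(\tau,\eta)\mapsto y_{\tau,\eta}$ is injective, and for $\pi\in\Gamma$,
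$$\pi y_{\tau,\eta}=y_{\tau,\eta'},\qquad\text{where }\eta'(j)=\eta(j)+v_\pi(\tau_j).\tag{7}$$
Hence $(U,\{\tau\})$ supports $y_{\tau,\eta}$ for any $U$. So $y_{\tau,\eta}$ lies in $\mathcal M$, and thus in $\mathcal P^{h+1}(D)$. Define
$$W_\tau^\varepsilon=\{y_{\tau,\eta}:\eta(j)=\varepsilon\text{ for almost all }j\}.$$
These sets are nonempty and pairwise disjoint. Equation (6) follows from (7) and coherence.

Now let $\tau$ be the root of $T$, and let $y=y_{\tau,0}\in\mathcal P^n(D)$, where $0$ is the zero sequence. If $y$ were $(n-1)$-low, it would have a support $(U,S)$ with $\tau\notin S$. Choose a child $\tau_j$ whose cone $K$ is disjoint from the finite set $S\cup J(U)$. Since $\tau\notin S$, the cone $K$ is also disjoint from $S^+$. By (P), some $\pi\in\Gamma\cap U$ has $v_\pi=1_K$. Then $\pi\in\Gamma(U,S)$, but $\pi y\ne y$ by (7). This is a contradiction.

**Proof of (b).** Let $n\ge1$. Suppose $\Phi\in\mathcal M$ maps a subset of $\mathcal P^n(C)$ onto $\mathcal P^n(D)$, and let $(U,S)$ support $\Phi$. Infinitely many trees of height $n$ belong to $\alpha$, so we can choose one, $T$, disjoint from $S$.

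Use lowness with respect to this $T$. By (5), every $x\in\operatorname{dom}\Phi$ is $(n-1)$-low. Combining a witnessing support of $x$ with $(U,S)$ shows that $\Phi(x)$ is $(n-1)$-low too. This contradicts Step 4.

The case $n=0$ follows from the case $n=1$, since $|D|\le^*|C|$ implies $|\mathcal P(D)|\le|\mathcal P(C)|$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Apply Theorem 5.1 to the parity system of Section 4 and the partition $(I_{q,k})$. Let $\mathfrak a=|A|$ in the resulting model $\mathcal M$.

By Lemma 4.2 and Theorem 5.1(a), the models $\mathcal M$ and $\mathcal M_0$ have the same subsets of $A$ and the same subsets of $\mathrm{Col}_q\times\omega$. So $q^A=\mathrm{Col}_q$ in both, and the sets
$$C=k^{\mathrm{Col}_q},\qquad D=(k+1)^{\mathrm{Col}_q}$$
are the same in both. They are $G$-invariant. Lemmas 4.3 and 4.4 verify the hypotheses of Theorem 5.1(b) for $I_{q,k}$. Thus (2) holds in $\mathcal M$ for all $n,q,k$, and the Jech–Sochor theorem transfers it to ZF.

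It remains to deduce the assertion about adding a point. We show more generally that (2) implies
$$\beth_n(m\mathfrak a+j+1)\not\le^*\beth_n(m\mathfrak a+j)\qquad(n,j\ge0,\ m\ge1).\tag{8}$$
Put $q=2^m$ and $k=2^{2^j}$. Then
$$\beth_2(m\mathfrak a+j)=k^{q^{\mathfrak a}},\qquad\beth_2(m\mathfrak a+j+1)=(k^2)^{q^{\mathfrak a}}.$$
If (8) failed, taking two more power sets would give $\beth_n((k^2)^{q^{\mathfrak a}})\le\beth_n(k^{q^{\mathfrak a}})$. Since $k+1\le k^2$, this contradicts (2). ∎

**Proof of Corollary B.** In ZF, $m\mathfrak a\le2^{\mathfrak a}$ for infinite $\mathfrak a=|X|$ and finite $m$. To see this, choose a nonempty finite $E\subseteq X$ with $m|E|\le2^{|E|}$, and distinct subsets $E_l\subseteq E$ for $l<m$. Inject $m\times E$ into $\mathcal P(E)$, and send $(l,x)$ to $E_l\cup\{x\}$ for $x\notin E$. Therefore
$$m\mathfrak a+j\le(m+1)\mathfrak a\le2^{\mathfrak a}.$$
Together with the monotonicity of the operations $\beth_n$, this proves all the lexicographically correct inequalities.

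Conversely, suppose $(n',m',j')<(n,m,j)$ lexicographically. Then $(n',m',j'+1)\le(n,m,j)$, so $\beth_{n'}(m'\mathfrak a+j'+1)\le\beth_n(m\mathfrak a+j)$. For the cardinal of Theorem A, (8) now gives $\beth_n(m\mathfrak a+j)\not\le^*\beth_{n'}(m'\mathfrak a+j')$. ∎

**Proof of Theorem C.** We combine Theorem 5.1 with the transposition argument used in [7] and [3].

Partition $I$ into infinite sets $I_m$, $m\ge1$. Partition $A$ into sets $A_i$, $i\in I$, with $|A_i|=m+2$ for $i\in I_m$. Let $G=\prod_i\operatorname{Sym}(A_i)$, and let $\chi(\pi)(i)$ be the parity of $\pi$ on $A_i$. Let $\mathcal U$ consist of the pointwise stabilizers of the sets $\bigcup_{i\in J}A_i$, for finite $J\subseteq I$. This is a parity system.

Let $O_m$ be the set of $m$-tuples of pairwise disjoint finite subsets of $A$. It is $G$-invariant and is the same in every permutation model. Let $i\in I_m$.

A member of $O_m$ divides $A_i$ into at most $m+1$ parts, counting the points outside all its coordinates. Some part contains two points. Their transposition fixes the tuple and has image $e_i$ under $\chi$. So every member of $O_m$ ignores $i$.

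On the other hand, choose distinct $a_0,\dots,a_m\in A_i$, and put $d_i=(\{a_0\},\dots,\{a_m\})\in O_{m+1}$. A member of $G$ that fixes $d_i$ is the identity on $A_i$, so $d_i$ detects $i$. The $d_i$ lie in distinct orbits.

Theorem 5.1 and the Jech–Sochor theorem now give a model of ZF with an infinite cardinal $\mathfrak a$ such that
$$\beth_n(\mathscr O_{m+1}(\mathfrak a))\not\le^*\beth_n(\mathscr O_m(\mathfrak a))\qquad(n\ge0,\ m\ge1).$$
We have $\mathscr O_1(\mathfrak a)=\operatorname{fin}(\mathfrak a)$ and $\mathscr O_m(\mathfrak a)\le\mathscr O_{m+1}(\mathfrak a)$. By (1), $\beth_n(\mathscr O_m(\mathfrak a))=\beth_n(\mathscr B_m(\mathfrak a))$ for $n\ge1$. Finally, $\mathscr B_m(\mathfrak a)\le\operatorname{fin}(\operatorname{fin}(\mathfrak a))$ for every $m$, since a partition is determined by its non-singleton blocks. The theorem follows. ∎
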